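\documentclass[12pt,reqno]{amsart}
\usepackage{mathrsfs,amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sZ}{\mathscr Z}

\begin{document}

\title{Multiplicative isomorphisms of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

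\begin{abstract}
A multiplicative isomorphism is a bijection $\varphi$ satisfying $\varphi(AB)=\varphi(A)\varphi(B)$, with no assumption of additivity or continuity.
We prove that all multiplicative isomorphisms from a $C^*$-algebra $\sA$ onto rings are additive if and only if $\sA$ has no nonzero commutative ideal.
The same criterion holds for the Jordan product and the Jordan triple product, and for the Lie product the only obstruction is the center.
No projections are needed, so this settles the additivity problem of Sait\^o and Sakai for arbitrary $C^*$-algebras.
We then show that every $C^*$-algebra is determined by its multiplicative semigroup up to a real-linear *-isomorphism, which is a noncommutative version of Milgram's theorem.
Likewise, the Jordan product determines the algebra up to a Jordan *-isomorphism, and in the unital case so does the sequential product of effects.
\end{abstract}

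\maketitle

\section{Introduction}

One of the oldest preserver problems asks how much of an algebra can be recovered from its multiplication alone.
Automatic additivity of multiplicative bijections was found by Eidelheit \cite{Eid} for algebras of operators and by Rickart \cite{Ric} for rings with enough minimal ideals.
The best known result is due to Martindale \cite{Mar}: a multiplicative bijection from a prime ring with a nontrivial idempotent onto any ring is additive.
Further ring-theoretic criteria are given in \cite{Joh,Mik,Ste}.
Additivity fails for algebras of continuous functions, but Milgram \cite{Mil} showed that their multiplicative semigroups still determine the underlying compact spaces.

For $C^*$-algebras, the additivity problem goes back to Sait\^o and Sakai, who raised it for bijections preserving the product and the involution (see \cite{Hak,Mol1}).
Hakeda \cite{Hak} proved additivity for $AW^*$-algebras without abelian direct summand.
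Hakeda and Sait\^o \cite{HS} considered the same problem for the Jordan product, and solved it for these algebras and for unital $C^*$-algebras with a system of $n\times n$ matrix units, $n\geqslant2$.
Later work treated the Jordan product and the Jordan triple product on standard operator algebras \cite{Mol2,Mol3}, the Lie product on prime rings with a nontrivial idempotent \cite{BDH}, and related products on $C^*$-algebras with a suitable projection \cite{FC}.
The sequential product of effects was studied by Gudder and Greechie \cite{GG} on Hilbert spaces and by Moln\'ar \cite{Mol4} in von Neumann algebras.
All these results depend on idempotents.
They say nothing about the reduced $C^*$-algebras of free groups or the Jiang--Su algebra, which have no nontrivial projections \cite{JS,PV}.
To our knowledge, the problem has remained open for general $C^*$-algebras, and no analogue of Milgram's theorem has been available for them.

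In what follows, $\sA$ and $\sB$ are complex $C^*$-algebras, not necessarily unital.
We write $\sZ(\sA)$ for the center of $\sA$ and $\sI(\sA)$ for its largest commutative ideal.
The symbol $A\diamond B$ stands for one of
\begin{equation}\label{equ products}
  AB,\qquad A\circ B=\tfrac12(AB+BA),\qquad ABA,\qquad [A,B]=AB-BA,
\end{equation}
called the ordinary, Jordan, Jordan triple, and Lie product, respectively.
A bijection preserving $\diamond$ is called a $\diamond$-isomorphism.

Our method comes from the work of Ma and Shi \cite{MS} on ortho-additive maps of von Neumann algebras.
Their key step \cite[Lemmas 2.5 and 3.2]{MS} takes a partial isometry $V$ with $V^2=0$, places two operators in its initial and final spaces, where they are orthogonal, and links them by the projection onto a graph.
In our setting neither $V$ nor the graph projections belong to the algebra, and ortho-additivity is not given.
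We obtain $V$ from the polar decomposition of a square-zero element, and we replace the graph projections by weighted operators that do lie in $\sA$.
We then use the graphs of $V$ and $-V$ together, so that the terms which ortho-additivity would have removed cancel each other.
This leads to the following rigidity result (see Theorem~\ref{thm main1}).

\begin{theorem}\label{main1}
Let $\sA$ be a $C^*$-algebra and $D\colon\sA\times\sA\to\sA$ a map such that
\[
  D(A,0)=D(0,A)=0\quad\text{and}\quad D(WAW,WBW)=WD(A,B)W
\]
for all $A,B,W\in\sA$ with $W^2=0$.
Then $D$ takes values in $\sZ(\sA)$.
\end{theorem}

When $W^2=0$, the map $A\mapsto WAW$ can be expressed through each of the four products.
Theorem~\ref{main1} therefore solves the additivity problem for all of them at once (see Theorem~\ref{thm main2}).

\begin{theorem}\label{main2}
Let $\sA$ be a $C^*$-algebra.
For the ordinary, Jordan, or Jordan triple product, all $\diamond$-isomorphisms from $\sA$ onto rings are additive if and only if $\sI(\sA)=0$.
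For the Lie product, they are all additive if and only if $\sZ(\sA)=0$.
\end{theorem}

If $\sI(\sA)\neq0$, then our non-additive example maps $\sA$ onto itself and preserves the involution.
Thus, $\sI(\sA)=0$ is also the exact condition in the settings of \cite{Hak,HS}.
Even when additivity fails, the map can be corrected inside the commutative ideal.
This gives our main result (see Theorem~\ref{thm main3}), which places no restriction on the algebras.

\begin{theorem}\label{main3}
Let $\varphi\colon\sA\to\sB$ be a $\diamond$-isomorphism of $C^*$-algebras, where $\diamond$ is the ordinary or the Jordan product.
Then there is an additive $\diamond$-isomorphism $\Phi\colon\sA\to\sB$ such that
\[
  \varphi(A)-\Phi(A)\in\sI(\sB)\quad\text{for all}~A\in\sA.
\]
Moreover, there is a real-linear *-isomorphism from $\sA$ onto $\sB$ in the first case, and a Jordan *-isomorphism in the second.
\end{theorem}

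In Theorem~\ref{thm effects}, we prove the corresponding statement for the sequential product on the effects of any unital $C^*$-algebra.
The next example explains the hypotheses of Theorem~\ref{main2}.

\begin{example}\label{eg simple}
The map $\lambda\mapsto\lambda|\lambda|$ is a non-additive multiplicative bijection of $\mathbb C$.
Let $\sA$ be any nonzero $C^*$-algebra.
The map $(A,\lambda)\mapsto\lambda A$ from $\sA\oplus\mathbb C$ to $\sA$ is a multiplicative surjection, and $A\mapsto A\otimes A\oplus A$ is a multiplicative injection of $\sA$ into $(\sA\otimes\sA)\oplus\sA$.
Neither is additive, so both halves of bijectivity are needed.
\end{example}

Our proofs rely on polar decomposition, and we do not know what happens without it.

\begin{question}
Is every multiplicative bijection between unital simple complex Banach algebras of dimension greater than one additive?
\end{question}

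The rest of the paper has three sections.
Section~\ref{sec preliminaries} fixes the terminology and prepares lemmas on commutative ideals, additive isomorphisms, and semigroups of functions.
Section~\ref{sec defects} contains the graph argument and the proof of Theorem~\ref{main1}.
Section~\ref{sec isomorphisms} applies it to prove Theorems~\ref{main2} and~\ref{main3} and the result on effects.

\section{Preliminaries}\label{sec preliminaries}

We refer to \cite{Ped} for the basic theory of $C^*$-algebras, including multiplier algebras and Kadison's transitivity theorem.
Unless stated otherwise, *-isomorphisms and Jordan *-isomorphisms are complex-linear.

\begin{definition}
Let $\sA$ and $\sB$ be $C^*$-algebras and $\mathscr R$ an associative ring.
\begin{enumerate}
\item[(i)] For a product $\diamond$ in \eqref{equ products}, a {\em $\diamond$-isomorphism} is a bijection $\varphi\colon\sA\to\mathscr R$ with $\varphi(A\diamond B)=\varphi(A)\diamond\varphi(B)$ for all $A,B\in\sA$.
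For the Jordan product, it is understood that multiplication by $2$ is bijective on $\mathscr R$.
\item[(ii)] An {\em effect} is a positive contraction.
The set of effects in $\sA$ is denoted by $\sE(\sA)$, and the {\em sequential product} on it is $A\bullet B=A^{1/2}BA^{1/2}$.
A {\em sequential isomorphism} is a bijection $\sE(\sA)\to\sE(\sB)$ preserving $\bullet$.
\end{enumerate}
\end{definition}

Every such map sends $0$ to $0$, because $\varphi(0)=\varphi(0\diamond\varphi^{-1}(0))=\varphi(0)\diamond0=0$.
We will use the following known results.

\begin{theorem}\label{thm known}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm(Kaplansky \cite{Kap})} If $\sigma$ is a ring isomorphism between semisimple complex Banach algebras, then its domain is the direct sum of a finite-dimensional ideal, an ideal on which $\sigma$ is linear, and an ideal on which $\sigma$ is conjugate-linear.
\item[(ii)] {\rm(Zalar \cite{Zal})} If an additive map $T$ on a $2$-torsion free semiprime ring satisfies $T(xy+yx)=T(x)y+yT(x)$ for all $x,y$, then $T(xy)=T(x)y=xT(y)$ for all $x,y$.
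\item[(iii)] {\rm(Gardner \cite{Gar}; Pay\'a, P\'erez, and Rodr\'iguez \cite{PPR})} Two $C^*$-algebras that are isomorphic as complex algebras are *-isomorphic.
Two $C^*$-algebras that are isomorphic as complex Jordan algebras are Jordan *-isomorphic.
\item[(iv)] {\rm(Kadison \cite{Kad})} A unital linear order isomorphism between unital $C^*$-algebras is a Jordan *-isomorphism.
\end{enumerate}
\end{theorem}

Let $\sI(\sA)$ be the intersection of the kernels of all irreducible representations of $\sA$ of dimension at least two.
Irreducible representations separate points, so $\sI(\sA)\subseteq\sZ(\sA)$.
The restriction of an irreducible representation to an ideal is zero or irreducible, so $\sI(\sA)$ contains every commutative ideal.
Thus, it is indeed the largest commutative ideal.

Put $\sA_0=\sA/\sI(\sA)$ and denote the quotient map by $q$.
It is clear that $\sI(\sA_0)=0$.
Let $X$ be the locally compact space of characters of $\sA$, which may be empty.
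The Gelfand transform $A\mapsto\widehat A$ is a *-homomorphism from $\sA$ onto $C_0(X)$.
Let $X_0$ be the closed set of characters vanishing on $\sI(\sA)$, which we identify with the characters of $\sA_0$.
For $\sB$, the corresponding objects are denoted by $\sB_0$, $q$, $Y$, and $Y_0$.

\begin{lemma}\label{lem pullback}
The Gelfand transform maps $\sI(\sA)$ bijectively onto $\{f\in C_0(X)\colon f|X_0=0\}$, and $A\mapsto(q(A),\widehat A)$ is a *-isomorphism from $\sA$ onto
\[
  \{(T,f)\in\sA_0\oplus C_0(X)\colon x(T)=f(x)~\text{for all}~x\in X_0\}.
\]
\end{lemma}

\begin{proof}
If $q(A)=0$ and $\widehat A=0$, then every irreducible representation vanishes at $A$.
Hence both maps are injective.
The image of $\sI(\sA)$ is a closed ideal of $C_0(X)$ with zero set $X_0$, which gives the first assertion.
Given a pair $(T,f)$ as above, choose $A$ with $q(A)=T$.
Then $f-\widehat A=\widehat K$ for some $K\in\sI(\sA)$, and $A+K$ is mapped to $(T,f)$.
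\end{proof}

The center and the commutative ideal can be detected by square-zero elements.

\begin{lemma}\label{lem test}
Let $Z$ be an element of a $C^*$-algebra $\sA$.
\begin{enumerate}
\item[(i)] $Z\in\sZ(\sA)$ if and only if $WZW=0$ for all $W\in\sA$ with $W^2=0$.
\item[(ii)] If $WZW^*=0$ for all $W\in\sA$ with $W^2=0$, then $Z\in\sI(\sA)$.
\item[(iii)] Let $\diamond$ be the ordinary, Jordan, or Jordan triple product.
If $C\diamond Z$ is central for all $C\in\sE(\sA)$, then $Z\in\sI(\sA)$.
Conversely, if $Z\in\sI(\sA)$, then $C\diamond Z$ is central for all $C\in\sA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be an irreducible representation of dimension at least two, and let $\xi,\eta$ be orthonormal vectors.
By the transitivity theorem, there are self-adjoint $S,T\in\sA$ such that
\[
  \pi(S)\xi=\xi,\quad\pi(S)\eta=-\eta,\quad\pi(T)\xi=\eta,\quad\pi(T)\eta=\xi.
\]
Put $W=S_-TS_+$, where $S_\pm$ are the positive and negative parts of $S$.
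Then $W^2=0$, $\pi(W)\xi=\eta$, and $\pi(W)^*\eta=\xi$.
It follows that
\[
  \langle\pi(WZW)\xi,\eta\rangle=\langle\pi(Z)\eta,\xi\rangle
  \quad\text{and}\quad
  \langle\pi(WZW^*)\eta,\eta\rangle=\langle\pi(Z)\xi,\xi\rangle.
\]
Under the condition in (i), every nonzero vector is an eigenvector of $\pi(Z)$.
Hence $Z$ is a scalar in every irreducible representation, and so it is central.
The converse is clear.
Under the condition in (ii), we get $\pi(Z)=0$, so $Z\in\sI(\sA)$.

For (iii), suppose that $\pi(C\diamond Z)$ is a scalar for every effect $C$.
Letting $C$ run through an approximate identity and taking strong limits, we get $\pi(Z)=\lambda I$.
If $\lambda\neq0$, then $\pi(C)$ or $\pi(C)^2$ is a scalar for every effect $C$, which is impossible.
Thus, $Z\in\sI(\sA)$.
The converse holds because $\sI(\sA)$ is a central ideal.
\end{proof}

Next we extend Kaplansky's decomposition to the Jordan product.

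\begin{lemma}\label{lem additive}
Let $\theta\colon\sA\to\sB$ be an additive $\circ$-isomorphism of $C^*$-algebras.
Then there are decompositions into closed ideals
\[
  \sA=\sA_{\mathrm f}\oplus\sA_{\mathrm l}\oplus\sA_{\mathrm c}
  \quad\text{and}\quad
  \sB=\sB_{\mathrm f}\oplus\sB_{\mathrm l}\oplus\sB_{\mathrm c},
\]
corresponding under $\theta$, such that $\sA_{\mathrm f}$ and $\sB_{\mathrm f}$ are finite-dimensional and *-isomorphic, $\theta$ is linear on $\sA_{\mathrm l}$, and $\theta$ is conjugate-linear on $\sA_{\mathrm c}$.
If $\theta$ preserves the involution, then we can take $\sA_{\mathrm f}=0$.
\end{lemma}

\begin{proof}
Let $\Gamma(\sA)$ be the center of the multiplier algebra of $\sA$.
By Theorem~\ref{thm known}(ii), the additive maps $T$ on $\sA$ with $T(A\circ B)=T(A)\circ B$ are exactly the multiplications by elements of $\Gamma(\sA)$.
Hence $T\mapsto\theta T\theta^{-1}$ gives a ring isomorphism $\sigma\colon\Gamma(\sA)\to\Gamma(\sB)$ such that
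\[
  \theta(ZA)=\sigma(Z)\theta(A)\quad\text{for all}~Z\in\Gamma(\sA),~A\in\sA.
\]
Since $\Gamma(\sB)$ is commutative, $\sigma$ maps projections to projections.
By Theorem~\ref{thm known}(i), there are orthogonal projections $P_{\mathrm l},P_{\mathrm c},P_1,\dots,P_m$ in $\Gamma(\sA)$ with sum $I$ such that $\sigma$ is linear on $P_{\mathrm l}\Gamma(\sA)$, conjugate-linear on $P_{\mathrm c}\Gamma(\sA)$, and $P_1,\dots,P_m$ are minimal.
Then $\theta$ is linear on $P_{\mathrm l}\sA$ and conjugate-linear on $P_{\mathrm c}\sA$.
Each $\sigma(P_j)$ is also minimal, so there is a field automorphism $\sigma_j$ of $\mathbb C$ such that
\[
  \theta(\lambda A)=\sigma_j(\lambda)\theta(A)\quad\text{for all}~\lambda\in\mathbb C,~A\in P_j\sA.
\]
If $\sigma_j$ is continuous, then it is the identity or the conjugation, and we add $P_j$ to $P_{\mathrm l}$ or $P_{\mathrm c}$.
This always happens when $\theta$ preserves the involution, since then $\sigma_j(\mathbb R)\subseteq\mathbb R$.

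Suppose $\sigma_j$ is discontinuous, and choose $\lambda_n\to0$ with $|\sigma_j(\lambda_n)|\to\infty$.
Adjoin units to $P_j\sA$ and $\sigma(P_j)\sB$, and extend $\theta$ by $\theta(A+\lambda1)=\theta(A)+\sigma_j(\lambda)1$.
The extension is a unital additive $\circ$-isomorphism, so it preserves $ABA=2A\circ(A\circ B)-A^2\circ B$.
An element $A$ is invertible if and only if $ABA=1$ for some $B$.
Therefore, $\sigma_j$ maps the spectrum of $A$ onto that of $\theta(A)$.
If $P_j\sA$ were infinite-dimensional, it would contain mutually orthogonal positive elements $A_n$, $n\geqslant1$, of norm one.
The spectrum of $\theta(\sum\lambda_nA_n)$ would then contain every $\sigma_j(\lambda_n)$, which is absurd.

Thus, $P_j\sA$ and $\sigma(P_j)\sB$ have the same finite dimension and have one-dimensional centers.
They are full matrix algebras of the same size.
Let $\sA_{\mathrm f}$ be the sum of these remaining ideals $P_j\sA$.
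\end{proof}

\begin{corollary}\label{cor characters}
Let $\theta\colon\sA_0\to\sB_0$ be an additive $\circ$-isomorphism.
For every $y\in Y_0$, the functional $T\mapsto y(\theta(T))$ is a character of $\sA_0$ or the complex conjugate of one.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem additive} to $\theta$.
Since $\sI(\sB_0)=0$, the finite-dimensional summand of $\sB_0$ has no characters.
Hence $y$ is supported on one of the other two summands.
The given functional or its conjugate is then nonzero, linear, and preserves squares.
Such a functional is multiplicative \cite{JR}.
\end{proof}

The last lemma of this section is a form of Milgram's theorem \cite{Mil}.
We prove it because we need locally compact spaces and two kinds of values.
Let $\mathscr S(X)$ denote either $C_0(X)$ or $\sE(C_0(X))$, with the same choice for $Y$.

\begin{lemma}\label{lem Milgram}
Let $X$ and $Y$ be locally compact Hausdorff spaces and $\psi\colon\mathscr S(X)\to\mathscr S(Y)$ a multiplicative bijection.
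Then there is a homeomorphism $\tau\colon Y\to X$ such that $f=1$ near $\tau(y)$ if and only if $\psi(f)=1$ near $y$.
If $\mathscr S(X)=C_0(X)$, then there is also a continuous function $m\colon Y\to\{i,-i\}$ with $\psi(if)=m\psi(f)$ for all $f$.
\end{lemma}

\begin{proof}
Call a nonempty set $\sF\subseteq\mathscr S(X)\setminus\{0\}$ directed if for all $g_1,g_2\in\sF$ there is $f\in\sF$ with $fg_1=fg_2=f$.
By Urysohn's lemma, $\sF_x=\{g\in\mathscr S(X)\colon g=1~\text{near}~x\}$ is directed, and $\sF_x\subseteq\sF_{x'}$ only if $x=x'$.

Let $\sF$ be directed and put $K_g=g^{-1}(1)$.
If $fg=f$, then
\[
  K_f\subseteq\{x\colon f(x)\neq0\}\subseteq\operatorname{int}K_g.
\]
Hence the compact sets $K_g$, $g\in\sF$, are nonempty and downward directed.
They have a common point $x$, and the same inclusions give $\sF\subseteq\sF_x$.
Thus, the maximal directed sets are exactly the sets $\sF_x$, and there is a bijection $\tau$ with $\psi(\sF_{\tau(y)})=\sF_y$.
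The sets $\{x\colon g\in\sF_x\}=\operatorname{int}K_g$ form a base for the topology, so $\tau$ is a homeomorphism.

For the second assertion, put $T(g)=\psi(i\psi^{-1}(g))$.
Then $T(g)h=gT(h)$ for all $g,h\in C_0(Y)$.
The quotients $T(h)/h$ therefore define a continuous function $m$ on $Y$ with $T(g)=mg$ for all $g$.
Since $T^4$ is the identity, $m^4=1$, and the set where $m^2=1$ is open.
The map $T^2(g)=\psi(-\psi^{-1}(g))$ fixes only $0$, so this open set is empty.
\end{proof}

\section{Additivity defects}\label{sec defects}

In this section, we study maps of two variables that behave like the difference between two additions on $\sA$.
The use of $2\times2$ matrices to prove additivity is classical \cite{Hak,Mar,Ste}.
Here the matrix units lie outside the algebra, and we organize the computation around graphs as in \cite{MS}.

Let $\sA$ act faithfully on a Hilbert space $\sH$, and fix $W\in\sA$ with $W^2=0$.
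Let $W=V|W|$ be its polar decomposition in $\mathscr B(\sH)$, and put
\[
  P=V^*V,\qquad V_1=P,\qquad V_2=V,\qquad H=|W|^{1/3}.
\]
Since $W^2=0$, the initial and final projections of $V$ are orthogonal, and so $V_i^*V_j=\delta_{ij}P$.
For $T\in\mathscr B(\sH)$, $S\in P\mathscr B(\sH)P$, and $M=(m_{ij})\in M_2(\mathbb C)$, we write
\[
  T_{ij}=V_i^*TV_j\quad\text{and}\quad S\otimes M=\sum_{i,j}m_{ij}V_iSV_j^*.
\]
The usual rules for products and adjoints of elementary tensors hold, and $(S\otimes M)_{ij}=m_{ij}S$.
If $E_{ij}$ are the matrix units of $M_2(\mathbb C)$, then $S\otimes E_{11}=S$ and $W=H^3\otimes E_{21}$.
Define
\[
  L_M(T)=(H\otimes M)T(H\otimes M).
\]

\begin{lemma}\label{lem matrix}
For all $A\in\sA$, $M\in M_2(\mathbb C)$, and $k,l\in\{1,2\}$, the operators $H\otimes M$ and $HA_{kl}H\otimes M$ belong to $\sA$.
If $M$ has rank one, then
\begin{equation}\label{equ LM}
  L_M(T)=H\Big(\sum_{j,k}m_{kj}T_{jk}\Big)H\otimes M.
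\end{equation}
\end{lemma}

\begin{proof}
The operator $H^{1/2}$ is a norm limit of polynomials in $|W|$ without constant term, so $V_iH^{1/2}\in\sA$.
Hence $H\otimes E_{ij}=(V_iH^{1/2})(V_jH^{1/2})^*\in\sA$, and
\[
  HA_{kl}H\otimes E_{ij}=(H\otimes E_{ik})A(H\otimes E_{lj})\in\sA.
\]
If $M$ has rank one, then $m_{ij}m_{kl}=m_{kj}m_{il}$.
Substituting this into
\[
  L_M(T)=\sum_{i,j,k,l}m_{ij}m_{kl}V_iHT_{jk}HV_l^*
\]
gives \eqref{equ LM}.
\end{proof}

We will use the rank-one matrices
\[
  N_\pm=\begin{pmatrix}\pm1&-1\\1&\mp1\end{pmatrix}
  \quad\text{and}\quad
  R_\pm=\frac12\begin{pmatrix}1&\pm1\\\pm1&1\end{pmatrix}.
\]
The operator $P\otimes R_\pm$ is the projection onto the graph $\{\xi\pm V\xi\colon\xi\in P\sH\}$, a special case of the projection in \cite[Lemma 2.5]{MS}.
Its substitutes in $\sA$ are the square-zero element $H\otimes N_\pm$ and the positive element $H\otimes R_\pm$, whose ranges lie in this graph.
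Applying \eqref{equ LM} twice, we obtain
\begin{align}
  L_{E_{21}}L_{N_\pm}(T)&=H^2\big(T_{21}-T_{12}\mp(T_{11}-T_{22})\big)H^2\otimes E_{21},\label{equ N}\\
  L_{E_{11}}L_{R_\pm}(T)&=\tfrac14H^2\big(T_{11}+T_{22}\pm(T_{12}+T_{21})\big)H^2.\label{equ R}
\end{align}
The first of these formulas yields the main result of this section.

\begin{theorem}\label{thm main1}
Let $\sA$ be a $C^*$-algebra and $D\colon\sA\times\sA\to\sA$ a map such that
\[
  D(A,0)=D(0,A)=0\quad\text{and}\quad D(WAW,WBW)=WD(A,B)W
\]
for all $A,B,W\in\sA$ with $W^2=0$.
Then $D$ takes values in $\sZ(\sA)$.
\end{theorem}

\begin{proof}
Fix $A,B,W\in\sA$ with $W^2=0$, and use the notation above.
If $M^2=0$, then $H\otimes M$ is a square-zero element of $\sA$, so
\begin{equation}\label{equ equivariant}
  L_M(D(S,T))=D(L_M(S),L_M(T))\quad\text{for all}~S,T\in\sA.
\end{equation}
We move $A$ and $B$ into orthogonal positions by setting
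\[
  A'=HA_{12}H\otimes E_{21},\qquad B'=-HB_{12}H\otimes E_{12}.
\]
These operators lie in $\sA$ by Lemma~\ref{lem matrix}.
Let $Z=D(A',B')$.
By \eqref{equ LM}, we have $L_{E_{21}}(A')=0$ and $L_{E_{12}}(B')=0$.
Since $D$ vanishes whenever one argument is $0$, it follows from \eqref{equ equivariant} that $L_{E_{21}}(Z)=L_{E_{12}}(Z)=0$, i.e.,
\begin{equation}\label{equ corners}
  HZ_{12}H=HZ_{21}H=0.
\end{equation}

Put $G_\pm=L_{E_{21}}L_{N_\pm}$.
By \eqref{equ N}, for either sign,
\[
  G_\pm(A')=H^3A_{12}H^3\otimes E_{21}=WAW,\qquad
  G_\pm(B')=H^3B_{12}H^3\otimes E_{21}=WBW.
\]
Thus, \eqref{equ equivariant} gives
\[
  G_+(Z)=G_-(Z)=D(WAW,WBW)=WD(A,B)W.
\]
On the other hand, \eqref{equ N} and \eqref{equ corners} give
\[
  G_+(Z)+G_-(Z)=2H^2(Z_{21}-Z_{12})H^2\otimes E_{21}=0.
\]
Therefore, $WD(A,B)W=0$ for every square-zero $W$, and $D(A,B)$ is central by Lemma~\ref{lem test}(i).
\end{proof}

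\begin{corollary}\label{cor products}
Let $\diamond$ be the Jordan, Jordan triple, or Lie product.
Suppose $D\colon\sA\times\sA\to\sA$ satisfies
\[
  D(A,0)=D(0,A)=0\quad\text{and}\quad D(C\diamond A,C\diamond B)=C\diamond D(A,B)
\]
for all $A,B,C\in\sA$.
Then $D$ takes values in $\sI(\sA)$ in the first two cases, and in $\sZ(\sA)$ in the third.
\end{corollary}

\begin{proof}
If $W^2=0$, then
\[
  WAW=(2W)\circ(W\circ A)=\big[-\tfrac12W,[W,A]\big].
\]
So Theorem~\ref{thm main1} applies in all three cases, and $D$ takes central values.
In particular, $C\diamond D(A,B)$ is central for every $C$, being a value of $D$.
In the first two cases, Lemma~\ref{lem test}(iii) gives $D(A,B)\in\sI(\sA)$.
\end{proof}

As a first application, we treat derivations that are not assumed to be additive.
For rings with a suitable idempotent, this question was studied by Daif \cite{Dai}.

\begin{corollary}
Let $\diamond$ be the ordinary, Jordan, or Lie product, and let $\delta\colon\sA\to\sA$ be a map with $\delta(A\diamond B)=\delta(A)\diamond B+A\diamond\delta(B)$ for all $A,B\in\sA$.
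Then $\delta(A+B)-\delta(A)-\delta(B)$ belongs to $\sI(\sA)$ in the first two cases, and to $\sZ(\sA)$ in the third.
\end{corollary}

\begin{proof}
Denote this difference by $D(A,B)$.
Since $\delta(0)=0$, we have $D(A,0)=D(0,A)=0$.
By bilinearity, the terms containing $\delta(C)$ cancel in $D(C\diamond A,C\diamond B)$, leaving $C\diamond D(A,B)$.
For the ordinary product, the same is true with $C$ on the right, so $D(CAC,CBC)=CD(A,B)C$.
Now apply Corollary~\ref{cor products}.
\end{proof}

Formula \eqref{equ R} gives a version of Theorem~\ref{thm main1} that involves only effects.

\begin{proposition}\label{prop effects}
Suppose $D\colon\sE(\sA)\times\sE(\sA)\to\sA$ satisfies
\[
  D(A,0)=D(0,A)=0\quad\text{and}\quad D(CAC,CBC)=CD(A,B)C
\]
for all $A,B,C\in\sE(\sA)$.
Then $D$ takes values in $\sI(\sA)$.
\end{proposition}

\begin{proof}
Fix effects $A,B$ and a contraction $W\in\sA$ with $W^2=0$.
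If $M$ is a projection, then $H\otimes M$ is an effect, so \eqref{equ equivariant} holds for all effects $S,T$.
Consider the effects
\[
  A'=HAH\otimes E_{11}\quad\text{and}\quad B'=HBH\otimes E_{22},
\]
and let $Z=D(A',B')$.
Since $L_{E_{22}}(A')=L_{E_{11}}(B')=0$, we get $HZ_{22}H=HZ_{11}H=0$.
Put $G_\pm=L_{E_{11}}L_{R_\pm}$ and $C=\frac12|W|$.
By \eqref{equ R}, we have $G_\pm(A')=CAC$ and $G_\pm(B')=CBC$.
Hence
\[
  2CD(A,B)C=G_+(Z)+G_-(Z)=\tfrac12H^2(Z_{11}+Z_{22})H^2=0.
\]
It follows that $WD(A,B)W^*=0$.
By scaling, this holds for every square-zero $W$, and Lemma~\ref{lem test}(ii) applies.
\end{proof}

\section{Multiplicative isomorphisms}\label{sec isomorphisms}

We first decide when all $\diamond$-isomorphisms are additive.
The commutative ideal is treated separately in Section~\ref{subsec commutative}, and the two parts are combined in Section~\ref{subsec structure}.

\subsection{Automatic additivity}
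The following theorem contains Theorem~\ref{main2}.

\begin{theorem}\label{thm main2}
Let $\sA$ be a $C^*$-algebra and $\diamond$ the ordinary, Jordan, or Jordan triple product.
Every $\diamond$-isomorphism $\varphi$ from $\sA$ onto a ring satisfies
\[
  \varphi^{-1}(\varphi(A)+\varphi(B))-A-B\in\sI(\sA)\quad\text{for all}~A,B\in\sA.
\]
All such maps are additive if and only if $\sI(\sA)=0$.
For the Lie product, both statements hold with $\sZ(\sA)$ in place of $\sI(\sA)$.
\end{theorem}

\begin{proof}
Denote the displayed difference by $D(A,B)$.
Since $\varphi(0)=0$, we have $D(A,0)=D(0,A)=0$.
A multiplicative map preserves the Jordan triple product, so we may assume that $\diamond$ is one of the products in Corollary~\ref{cor products}.
Each of them is additive in the second variable.
Hence
\begin{align*}
  \varphi^{-1}\big(\varphi(C\diamond A)+\varphi(C\diamond B)\big)
  &=\varphi^{-1}\big(\varphi(C)\diamond(\varphi(A)+\varphi(B))\big)\\
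  &=C\diamond\varphi^{-1}(\varphi(A)+\varphi(B)),
\end{align*}
and $D(C\diamond A,C\diamond B)=C\diamond D(A,B)$.
By Corollary~\ref{cor products}, $D$ takes values in $\sI(\sA)$, or in $\sZ(\sA)$ for the Lie product.
If this set is $0$, then $\varphi$ is additive.

Suppose $\sI(\sA)\neq0$.
By Lemma~\ref{lem pullback}, there is a nonzero function $p\geqslant0$ in $C_0(X)$ vanishing on $X_0$.
The map $f\mapsto f|f|^p$ is a multiplicative bijection of $C_0(X)$ with inverse $g\mapsto g|g|^{-p/(1+p)}$, where both expressions are taken to be $0$ at the zeros of the function.
Neither map changes values on $X_0$.
By Lemma~\ref{lem pullback}, the formula
\begin{equation}\label{equ twist}
  (T,f)\mapsto(T,f|f|^p)
\end{equation}
defines a bijection of $\sA$.
It preserves the involution and the products \eqref{equ products}, but it does not commute with multiplication by $2$.

Finally, suppose $\sZ(\sA)\neq0$.
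A central commutator is $0$, because a nonzero scalar operator on a Hilbert space is not a commutator of bounded operators.
Hence the map that interchanges two distinct nonzero central elements and fixes all other elements preserves the Lie product.
It is not additive, since a proper subgroup of an infinite group cannot have finite complement.
\end{proof}

\subsection{The commutative ideal}\label{subsec commutative}
Let $\sA$ and $\sB$ be $C^*$-algebras.
In this subsection, we consider two cases:
\begin{enumerate}
\item[(a)] $\varphi\colon\sA\to\sB$ is a $\diamond$-isomorphism for the ordinary or the Jordan product;
\item[(b)] $\sA$ and $\sB$ are unital, $\varphi\colon\sE(\sA)\to\sE(\sB)$ is a sequential isomorphism, and $\diamond$ denotes $\bullet$.
\end{enumerate}
In both cases, the Gelfand transform of $A\diamond B$ is $\widehat A\widehat B$, and $K\diamond A=KA$ when $K$ is central.

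\begin{lemma}\label{lem theta}
An element $K$ of the domain of $\varphi$ lies in $\sI(\sA)$ if and only if $\varphi(K)\in\sI(\sB)$.
Moreover, there is a bijection $\theta\colon\sA_0\to\sB_0$ such that $\theta(q(A))=q(\varphi(A))$ on the domain of $\varphi$.
It is an additive $\diamond$-isomorphism in case {\rm(a)}, and a Jordan *-isomorphism in case {\rm(b)}.
\end{lemma}

\begin{proof}
\textbf{Case (a).}
The maps $\varphi$ and $\varphi^{-1}$ preserve the relation $W^2=0$.
For such $W$, they also preserve the relation $WZW=0$, since $WZW=2W\circ(W\circ Z)$.
By Lemma~\ref{lem test}(i), $\varphi(\sZ(\sA))=\sZ(\sB)$.
By Lemma~\ref{lem test}(iii), $\varphi(\sI(\sA))=\sI(\sB)$.
Theorem~\ref{thm main2}, applied to $\varphi^{-1}$, gives
\[
  \varphi(A+B)-\varphi(A)-\varphi(B)\in\sI(\sB).
\]
Thus, $A\mapsto q(\varphi(A))$ is an additive surjection onto $\sB_0$ that preserves $\diamond$ and has kernel $\sI(\sA)$.
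It induces the required map $\theta$.

\textbf{Case (b).}
Since $I$ is the unit for $\bullet$, we have $\varphi(I)=I$.
Since $CAC=(C\bullet C)\bullet A$, the map $\varphi$ preserves the Jordan triple product of effects.
Next, $A\bullet B=B\bullet A$ if and only if $AB=BA$, as observed in \cite{GN}.
Indeed, the first equality says that $A^{1/2}B^{1/2}$ is normal, and this operator has real spectrum, so it is then self-adjoint.
Hence $\varphi$ preserves central effects in both directions.
The first assertion now follows from Lemma~\ref{lem test}(iii).

Let $Z=\varphi(\frac12I)$, which is central.
Then $\varphi(\frac12A)=\varphi(\frac12I\bullet A)=Z\varphi(A)$.
It follows that
\[
  D(S,T)=\varphi\big(\tfrac12\varphi^{-1}(S)+\tfrac12\varphi^{-1}(T)\big)-Z(S+T)
\]
satisfies the hypotheses of Proposition~\ref{prop effects} on $\sE(\sB)$, and so $q(D(S,T))=0$.
Taking $S=T=I$ gives $q(Z)=\frac12q(I)$.
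Therefore, $A\mapsto q(\varphi(A))$ preserves midpoints and $0$.

For $A\geqslant0$, put $L(A)=2^nq(\varphi(2^{-n}A))$, where $n\geqslant0$ and $2^n\geqslant\|A\|$.
This does not depend on $n$, and $L$ is additive and positive on the positive cone.
Being monotone and homogeneous over the positive rationals, it is positively homogeneous.
Hence it extends to a unital positive linear map $L\colon\sA\to\sB_0$.
The map $L$ vanishes on the effects in $\sI(\sA)$, so it induces a unital positive linear map $\theta\colon\sA_0\to\sB_0$.
The same construction for $\varphi^{-1}$ gives a positive inverse of $\theta$.
By Theorem~\ref{thm known}(iv), $\theta$ is a Jordan *-isomorphism.
\end{proof}

An isomorphism of the quotients does not lift to the algebras in general.
The next proposition shows that $\theta$ does.

\begin{proposition}\label{prop lift}
Let $\theta$ be the map in Lemma~\ref{lem theta}.
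There are a real-linear *-isomorphism $\Psi\colon C_0(X)\to C_0(Y)$ and a bijection $\Phi\colon\sA\to\sB$ such that
\[
  q(\Phi(A))=\theta(q(A))\quad\text{and}\quad\widehat{\Phi(A)}=\Psi(\widehat A)\quad\text{for all}~A\in\sA.
\]
In case {\rm(b)}, $\Psi$ is complex-linear.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be in the domain of $\varphi$.
By Lemma~\ref{lem pullback}, $\widehat A=\widehat B$ on $X\setminus X_0$ if and only if $K\diamond A=K\diamond B$ for every $K\in\sI(\sA)$ in the domain of $\varphi$.
By Lemma~\ref{lem theta}, this is equivalent to $\widehat{\varphi(A)}=\widehat{\varphi(B)}$ on $Y\setminus Y_0$.
By Corollary~\ref{cor characters}, applied to $\theta$ and $\theta^{-1}$, we also have $\widehat A=\widehat B$ on $X_0$ if and only if $\widehat{\varphi(A)}=\widehat{\varphi(B)}$ on $Y_0$.
Therefore,
\[
  \psi(\widehat A)=\widehat{\varphi(A)}
\]
defines a multiplicative bijection $\psi\colon\mathscr S(X)\to\mathscr S(Y)$, where $\mathscr S(X)=C_0(X)$ in case (a) and $\mathscr S(X)=\sE(C_0(X))$ in case (b).
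Let $\tau$ and $m$ be given by Lemma~\ref{lem Milgram}, where we put $m=i$ in case (b).
Define
\[
  \Psi(f)(y)=
  \begin{cases}
    f(\tau(y))&\text{if}~m(y)=i,\\
    \overline{f(\tau(y))}&\text{if}~m(y)=-i.
  \end{cases}
\]
Since $m$ is continuous, $\Psi$ is a real-linear *-isomorphism from $C_0(X)$ onto $C_0(Y)$.

Let $y\in Y_0$.
By Corollary~\ref{cor characters}, there is $x\in X_0$ such that $T\mapsto y(\theta(T))$ equals $x$ or $\overline x$.
Accordingly, either $\psi(f)(y)=f(x)$ for all $f\in\mathscr S(X)$, or $\psi(f)(y)=\overline{f(x)}$ for all such $f$.
If $f=1$ near $\tau(y)$, then $\psi(f)(y)=1$, and hence $f(x)=1$.
This forces $x=\tau(y)$.
Thus, $\tau(Y_0)\subseteq X_0$, and the same argument for $\varphi^{-1}$ gives $\tau(Y_0)=X_0$.
In case (a), the identity $\psi(if)=m\psi(f)$ shows that the conjugate occurs exactly when $m(y)=-i$.
In case (b) it never occurs, because $\theta$ is linear.
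Consequently, for all $T\in\sA_0$, $f\in C_0(X)$, and $y\in Y_0$,
\[
  y(\theta(T))=\Psi(f)(y)\quad\text{if and only if}\quad\tau(y)(T)=f(\tau(y)).
\]
By Lemma~\ref{lem pullback}, the bijection $\theta\oplus\Psi$ maps the copy of $\sA$ in $\sA_0\oplus C_0(X)$ onto the copy of $\sB$ in $\sB_0\oplus C_0(Y)$.
Its restriction is the required map $\Phi$.
\end{proof}

\subsection{The structure of multiplicative isomorphisms}\label{subsec structure}
We can now prove Theorem~\ref{main3}, together with a supplement on the involution.

\begin{theorem}\label{thm main3}
Let $\varphi\colon\sA\to\sB$ be a $\diamond$-isomorphism of $C^*$-algebras, where $\diamond$ is the ordinary or the Jordan product.
Then there is an additive $\diamond$-isomorphism $\Phi\colon\sA\to\sB$ such that
\[
  \varphi(A)-\Phi(A)\in\sI(\sB)\quad\text{for all}~A\in\sA.
\]
Moreover, there is a real-linear *-isomorphism from $\sA$ onto $\sB$ in the first case, and a Jordan *-isomorphism in the second.
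If $\varphi$ preserves the involution, then $\Phi$ can be chosen to preserve the involution and to be the direct sum of a linear map and a conjugate-linear map.
\end{theorem}

\begin{proof}
Let $\Phi$ be given by Proposition~\ref{prop lift}.
Since $\theta$ and $\Psi$ are additive and preserve $\diamond$, the same is true of $\Phi$ by Lemma~\ref{lem pullback}.
We have $q(\Phi(A))=\theta(q(A))=q(\varphi(A))$, which is the first assertion.

Apply Lemma~\ref{lem additive} to $\Phi$.
The summands $\sA_{\mathrm f}$ and $\sB_{\mathrm f}$ are *-isomorphic.
For the ordinary product, $\Phi$ gives complex algebra isomorphisms from $\sA_{\mathrm l}$ onto $\sB_{\mathrm l}$ and from $\sA_{\mathrm c}$ onto the conjugate $C^*$-algebra of $\sB_{\mathrm c}$.
By Theorem~\ref{thm known}(iii), both can be replaced by *-isomorphisms.
The direct sum of the three maps is a real-linear *-isomorphism from $\sA$ onto $\sB$.
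For the Jordan product, the maps $A\mapsto\Phi(A)$ on $\sA_{\mathrm l}$ and $A\mapsto\Phi(A)^*$ on $\sA_{\mathrm c}$ are complex-linear Jordan isomorphisms onto $\sB_{\mathrm l}$ and $\sB_{\mathrm c}$.
Hence $\sA$ and $\sB$ are Jordan *-isomorphic by Theorem~\ref{thm known}(iii).

If $\varphi$ preserves the involution, then so does $\theta$, and hence so does $\Phi$.
The last assertion follows from Lemma~\ref{lem additive}.
\end{proof}

The same construction extends Moln\'ar's description of sequential isomorphisms \cite{Mol4} beyond von Neumann algebras.

\begin{theorem}\label{thm effects}
Let $\sA$ and $\sB$ be unital $C^*$-algebras and $\varphi\colon\sE(\sA)\to\sE(\sB)$ a sequential isomorphism.
Then there is a Jordan *-isomorphism $\Phi\colon\sA\to\sB$ such that
\[
  \varphi(A)-\Phi(A)\in\sI(\sB)\quad\text{for all}~A\in\sE(\sA).
\]
All sequential isomorphisms from $\sE(\sA)$ onto the effects of unital $C^*$-algebras extend to Jordan *-isomorphisms if and only if $\sI(\sA)=0$.
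\end{theorem}

\begin{proof}
In case (b), both $\theta$ and $\Psi$ are Jordan *-isomorphisms.
Hence so is the map $\Phi$ in Proposition~\ref{prop lift}, and $q(\Phi(A))=q(\varphi(A))$ for every effect $A$.
If $\sI(\sA)=0$, then $\sI(\sB)$ contains no nonzero effect by Lemma~\ref{lem theta}.
Thus, $\sI(\sB)=0$ and $\Phi$ extends $\varphi$.
If $\sI(\sA)\neq0$, then \eqref{equ twist} restricts to a sequential automorphism of $\sE(\sA)$ that fixes $I$ but not $\frac12I$.
It has no linear extension.
\end{proof}

\begin{remark}
If $\sA$ is an infinite-dimensional prime $C^*$-algebra, then $\sI(\sA)=0$ and $\sA$ has no nontrivial direct summand.
By Theorem~\ref{thm main2} and Lemma~\ref{lem additive}, every bijection from $\sA$ onto a $C^*$-algebra that preserves the ordinary or the Jordan product is linear or conjugate-linear.

In Theorem~\ref{thm main3}, the real-linear *-isomorphism cannot always be chosen complex-linear.
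The map $A\mapsto A^*$ is a multiplicative bijection from $\sA$ onto its opposite algebra, and Connes \cite{Con} constructed a factor that is not *-isomorphic to its opposite.
\end{remark}

\end{document}
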